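\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof that Transient, Sub-Gaussian One-Dimensional\\
Random Walk in Random Environment Has No Quenched Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The central result of Peterson's thesis, obtained in part with Zeitouni, is that a
transient random walk in an i.i.d.\ environment on $\Z$ with parameter $s<2$ has
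different quenched limits along different random subsequences. These limits are
localized or spread out when $s<1$, and Gaussian or exponential when $1<s<2$. We
derive all four statements from one elementary construction of a trap. No renewal
theory and no limit theorem for the environment is used.
\end{abstract}

\section{Introduction and Statement of Main Results}

An \emph{environment} is a sequence $\w=\{\w_x\}_{x\in\Z}\in[0,1]^\Z$, drawn from an
i.i.d.\ product measure $P$. Given $\w$, the random walk $X_t$ is the Markov chain
that steps from $x$ to $x+1$ with probability $\w_x$ and to $x-1$ otherwise. Its law
when started at $x$ is the \emph{quenched} law $P_\w^x$. We omit the superscript when
$x=0$, write $E_\w$ and $\Var_\w$ for the quenched mean and variance, and call
$\P:=\int P_\w\,P(d\w)$ the \emph{annealed} law. Let
\[
T_x:=\min\{t\geq0:X_t=x\},\qquad \rho_x:=\frac{1-\w_x}{\w_x},\qquad \rho:=\rho_0 .
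\]
Two assumptions are in force throughout.

\begin{asm}\label{essential}
$E_P\log\rho<0$, and $E_P\rho^s=1$ for some $s\in(0,2)$.
\end{asm}
\begin{asm}\label{technical}
$E_P\,\rho^s\log\rho<\infty$.
\end{asm}

Solomon \cite{So} showed that under Assumption \ref{essential} the walk tends to
$+\infty$, $\P$-a.s., and that for $s>1$ there is a constant $v_P\in(0,1]$ with
\begin{equation}\label{LLN}
\lim_{n\ra\infty}\frac{T_n}{n}=\frac1{v_P},\qquad \P\text{-a.s.}
\end{equation}
If in addition Assumption \ref{technical} holds and $\log\rho$ is non-lattice, then
$T_n$ has an annealed stable limit of index $s$, by a theorem of Kesten, Kozlov, and
Spitzer \cite{KKS}. Peterson's thesis \cite[Theorems 2.3.2--2.3.5]{PeT} shows, under
the same hypotheses and for $s\neq1$, that this theorem has no quenched counterpart.
The case $s<1$ is joint work with Zeitouni \cite{PZ}, and the case $s>1$ appeared in
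\cite{Pe}. Our purpose is to give a short proof of these results, which we state as
two theorems. In both, $n_k$ is any deterministic sequence of positive integers
tending to infinity.

\begin{thm}\label{zerospeed}
Let $s<1$. There is a constant $C_0$ such that, for $P$-a.e.\ $\w$, one can find a
subsequence $n_{k_m}$ and integers $z_m,t_m,t_m'$, all depending on $\w$, with
\[
\lim_{m\ra\infty}\frac{\log t_m}{\log n_{k_m}}
=\lim_{m\ra\infty}\frac{\log t_m'}{\log n_{k_m}}=\frac1s ,
\]
for which
\begin{equation}\label{local}
\lim_{m\ra\infty}P_\w\left(|X_{t_m}-z_m|\leq C_0\log t_m\right)=1
\end{equation}
and
\begin{equation}\label{nonlocal}
\lim_{m\ra\infty}P_\w\left(\frac{X_{t_m'}}{n_{k_m}}\leq x\right)=
\begin{cases}0& x\leq0,\\ \frac12& 0<x<\infty.\end{cases}
\end{equation}
\end{thm}

Let $\Phi$ and $\Psi$ denote the standard Gaussian and the mean one exponential
distribution functions.

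\begin{thm}\label{ballistic}
Let $s\in(1,2)$, and let $F$ be either $\Phi$ or $\Psi(\cdot+1)$. For $P$-a.e.\ $\w$
there is a subsequence $n_{k_m}$, depending on $\w$ and $F$, such that with
$v_m:=\Var_\w T_{n_{k_m}}$ and $t_m:=\lfloor E_\w T_{n_{k_m}}\rfloor$,
\begin{equation}\label{Tlim}
\lim_{m\ra\infty}P_\w\left(\frac{T_{n_{k_m}}-E_\w T_{n_{k_m}}}{\sqrt{v_m}}\leq x\right)
=F(x),\qquad\forall x\in\R,
\end{equation}
and
\begin{equation}\label{Xlim}
\lim_{m\ra\infty}P_\w\left(\frac{X_{t_m}-n_{k_m}}{v_P\sqrt{v_m}}\leq x\right)
=1-F(-x),\qquad\forall x\in\R.
\end{equation}
The statement \eqref{Tlim} also holds for $s\in(0,1]$.
\end{thm}

\noindent\textbf{Remarks:}\\
\textbf{1.} Taking $n_k=2^{2^k}$ gives the four theorems of \cite{PeT}. There the
window in \eqref{local} is $o(\log^2t_m)$, and the random scaling in Theorem
\ref{ballistic} is only asserted to exist. We take it to be the quenched variance, as
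in the formulation given in \cite{PS}. The non-lattice hypothesis is not needed.\\
\textbf{2.} By the convergence of types theorem, for $P$-a.e.\ $\w$ no centering and
scaling gives $T_n$ a non-degenerate quenched limit, and the same is true of $X_t$
when $s\in(1,2)$. When $s<1$, \eqref{local} rules out such a limit for $X_t$ on the
annealed scale $t^s$.\\
\textbf{3.} The thesis also contains a quenched central limit theorem for $s>2$ and a
theorem on multidimensional large deviations. These are separate results, and we do
not treat them.
\medskip

The original proofs cut the environment at ladder locations, find the exact tails of
the mean and the variance of the time to cross a block, and apply a stable limit
theorem for dependent arrays. The exponential limit also requires an analysis of
conditioned walks. Later, Peterson and Samorodnitsky \cite{PS}, Dolgopyat and
Goldsheid \cite{DG}, and Enriquez, Sabot, Tournier, and Zindy \cite{ESTZ} showed that
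the quenched law of $T_n$ is close to that of a weighted sum of exponential variables
whose weights converge to a Poisson process. This says much more than \eqref{Tlim},
and non-existence of quenched limits is recovered from it in \cite{DG}, but it
requires a description of all the deep traps. Sharper localization results, valid in
probability, are proved in \cite{ESZ2}.

We construct one trap instead. Read the environment from left to right, and stop at
the first site $z$ whose expected hitting time from $z-1$ is of order $n^{1/s}$. With
a probability that does not depend on $n$, none of the next $\ell$ sites has a drift
to the right. The walk then steps back from $z$ a geometric number of times, with mean
$R\geq\ell$, and each of these steps costs time of order $n^{1/s}$. This contributes a
nearly exponential variable of size $Rn^{1/s}$, while the remaining fluctuations are
$O(\sqrt R\,n^{1/s})$. Thus a large \emph{constant} $\ell$ makes the trap dominant,
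and only orders of magnitude are ever needed. One such trap gives \eqref{local},
\eqref{nonlocal}, and the exponential limit. Many independent copies give the
Gaussian limit.

Several ingredients come from earlier work. Decoupling by reflections, and obtaining
the Gaussian law from many comparable traps, are ideas of \cite{PeT,PZ}. The
exponential law arises from a geometric number of excursions, as in \cite{ESZ1,Pe}.
The size of a trap is factored at a stopping time in \cite{KKS} and
\cite[Section 4.6]{PeT}; there the stopping level is a constant and the second factor
is large, and we exchange these two roles. The preliminary estimates are crude forms
of known ones and are credited where they appear. We prove them all, so that apart
from textbook probability we rely only on Solomon's results and the exit formula
\eqref{exit}.

Section \ref{lemmas} contains the preliminary estimates, Section \ref{trap} constructs
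the trap, and Section \ref{proofs} deduces the two theorems. The letters $c$ and $C$
stand for positive constants that depend only on $P$ and may change from line to line.

\section{Introductory Lemmas}\label{lemmas}

With the usual conventions for empty products and sums, let
\[
\Pi_{i,j}:=\prod_{x=i}^j\rho_x,\qquad R_{i,j}:=\sum_{x=i}^j\Pi_{i,x},\qquad
R_i:=R_{i,\infty},\qquad \mu_x^a:=\sum_{i=a}^x\Pi_{i+1,x},\qquad \mu_x:=\mu_x^{-\infty}.
\]
For $a\leq x$ these satisfy
\begin{equation}\label{murec}
\mu_x=1+\rho_x\mu_{x-1}=\mu_x^a+\Pi_{a,x}\,\mu_{a-1}.
\end{equation}
Assumption \ref{essential} implies that $P(\rho<1)$ and $P(\rho>1)$ are positive, and
that $E_P\rho^\gamma<1$ for $0<\gamma<s$. We put $\theta:=E_P\rho^{s/2}<1$. By
subadditivity, $E_P\mu_0^\gamma$ and $E_PR_0^\gamma$ are finite for
$0<\gamma<s\wedge1$. The exit formula \cite[(2.1.4)]{Ze} reads
\begin{equation}\label{exit}
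P_\w^x(T_j<T_i)=\frac{1+R_{i+1,x-1}}{1+R_{i+1,j-1}},\qquad i<x\leq j .
\end{equation}

\subsection{Crossing Times}

Write $\|Y\|_2:=(E_\w Y^2)^{1/2}$, and say that a step is \emph{in} an interval if both
of its endpoints are. For $-\infty\leq a\leq x$, let $\xi_x^a$ be the number of right
steps in $[a,x+1]$ that a walk started at $x$ makes up to time $T_{x+1}$. The total
number of its steps in that interval is then $2\xi_x^a-1$.

\begin{lem}\label{moments}
Let $u_x:=2\sum_{i\leq x}\mu_i^2\,\Pi_{i+1,x}$. Then $E_\w\xi_x^a=\mu_x^a$ and
$E_\w(\xi_x^a)^2\leq u_x$.
\end{lem}
\begin{proof}
By monotone convergence we may take $a$ finite. We have $\xi_a^a=1$. For $x>a$, the
number of left steps from $x$ before the first right step is geometric, with mean
$\rho_x$ and variance $\rho_x+\rho_x^2$. The variable $\xi_x^a-1$ is a sum of that
many independent copies of $\xi_{x-1}^a$. Hence
$E_\w\xi_x^a=1+\rho_xE_\w\xi_{x-1}^a$, which gives the mean, and
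\[
E_\w(\xi_x^a)^2=\rho_xE_\w(\xi_{x-1}^a)^2+(\rho_x\mu_{x-1}^a)^2+(\mu_x^a)^2
\leq\rho_xE_\w(\xi_{x-1}^a)^2+2\mu_x^2 .
\]
Since $u_x=\rho_xu_{x-1}+2\mu_x^2$, the bound follows by induction on $x$.
\end{proof}

For $0\leq a<b$, let $T[a,b]$ be the number of steps in $[a,b]$ up to time $T_b$.
Erasing the excursions to the left of $a$ shows that these steps form a crossing of
$[a,b]$ by a walk reflected at $a$. The quenched law of this crossing depends only on
$\w_{a+1},\dots,\w_{b-1}$. By the strong Markov property, the crossings of
non-overlapping intervals are independent under $P_\w$.

For $0\leq z<b$, let $U_z^b$ be the number of steps from $z$ to $z-1$ before $T_b$.
Counting steps,
\begin{equation}\label{TU}
T[a,b]=b-a+2\sum_{a<x<b}U_x^b .
\end{equation}
At each visit to $z$ the walk steps left with probability $1-\w_z$, and by \eqref{exit}
it reaches $b$ without returning with probability $\w_z/(1+R_{z+1,b-1})$. So $U_z^b$
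is geometric on $\{0,1,\dots\}$ with mean $R_{z,b-1}$. A geometric variable $U$ of
mean $R$ has factorial moments $j!R^j$. Thus $\|U\|_2\leq2(1+R)$, and for $R\geq1$,
\begin{equation}\label{geom}
\Var_\w(U/R)=1+1/R,\qquad E_\w|U/R-1|^3\leq14 .
\end{equation}
Moreover, the law of $U/R$ tends to $\Psi$ as $R\ra\infty$.

Finally, for $-\infty\leq a<z$, let $D[a,z,b]$ be the number of steps in $[a,z]$
between the times $T_z$ and $T_b$. These steps are made during the $U_z^b$ left
excursions from $z$, and so
\begin{equation}\label{compound}
D[a,z,b]=\sum_{i=1}^{U_z^b}2\xi^{(i)},\qquad
\text{with $\xi^{(i)}$ i.i.d.\ copies of $\xi_{z-1}^a$, independent of $U_z^b$.}
\end{equation}

\subsection{Tail Estimates}

The next lemma is a weak form of Kesten's theorem \cite{Ke}. Its proof starts from the
identity behind Goldie's implicit renewal theory \cite{Go}, but needs no renewal
theorem.

\begin{lem}\label{tail}
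We have $P(\mu_0\geq y)\leq Cy^{-s}$ for all $y>0$. Moreover, there is an $L>1$ such
that $P(y\leq\mu_0\leq Ly)\geq cy^{-s}$ for all large $y$.
\end{lem}
\begin{proof}
Write $\mu:=\mu_{-1}$. It is independent of $\rho$ and has the same law as
$\mu_0=1+\rho\mu$. Let
\[
g(r):=(r\wedge1)^s-E_P(\rho r\wedge1)^s=
\begin{cases}E_P(\rho^sr^s-1)_+& 0<r\leq1,\\ E_P(1-\rho^sr^s)_+& r\geq1.\end{cases}
\]
Then $0\leq g\leq1$, and $g$ is non-decreasing on $(0,1]$ and non-increasing on
$[1,\infty)$. As $y\uparrow\infty$,
\begin{equation}\label{identity}
y^sE_P\,g(\mu/y)=E_P\big[((1+\rho\mu)\wedge y)^s-(\rho\mu\wedge y)^s\big]
\ \uparrow\ \kappa:=E_P\big[(1+\rho\mu)^s-(\rho\mu)^s\big]>0 .
\end{equation}
The last integrand is at most $1$ if $s\leq1$ and at most $s\mu_0^{s-1}$ if $s>1$, so
$\kappa<\infty$.

Choose $A>1$ with $P(\rho<1/A)>0$. Then $g\geq g(A)>0$ on $[1,A]$, and
\eqref{identity} gives $P(y\leq\mu\leq Ay)\leq Cy^{-s}$. Summing over the intervals
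$[A^jy,A^{j+1}y]$, $j\geq0$, proves the upper bound. This bound in turn shows that for
integers $J\geq1$,
\begin{align*}
y^sE_P\big[g(\mu/y);\ \mu/y\notin[2^{-J},2^J]\big]
&\leq C2^{-Js}+C\sum_{j\geq J}2^{js}g(2^{-j})\\
&\leq C2^{-Js}+C\sum_{j\geq J}E_P[\rho^s;\ \rho>2^j].
\end{align*}
The series converges by Assumption \ref{technical}, so we may fix $J$ such that the
right side is at most $\kappa/4$. By \eqref{identity},
$y^sP(2^{-J}y\leq\mu\leq2^Jy)\geq\kappa/4$ for all large $y$. Take $L=4^J$.
\end{proof}

When $s<1$ we need to bound crossing times, and when $s\geq1$ only their fluctuations.
To treat both cases together, define a seminorm and an exponent by
\[
\|Y\|:=\|Y\|_2,\quad q:=1\quad\text{if }s<1;\qquad\qquad
\|Y\|:=\sqrt{\Var_\w Y},\quad q:=2\quad\text{if }s\geq1 .
\]
In either case $\sqrt{\Var_\w Y}\leq\|Y\|\leq\|Y\|_2$ and $s/q<1$.

\begin{lem}\label{background}
For $0\leq a<b$, let $S_{a,b}:=2\big(\sum_{a\leq x<b}u_x^{q/2}\big)^{1/q}$. Then
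$\|T[a,b]\|\leq S_{a,b}$, $\|T_b\|\leq S_{0,b}$, and
\[
P(S_{a,b}\geq y)\leq C(b-a)y^{-s},\qquad\forall y>0 .
\]
\end{lem}
\begin{proof}
Under $P_\w$, $T[a,b]$ is a sum of independent variables distributed as
$2\xi_x^a-1$, $a\leq x<b$, and $T_b$ is a sum of independent variables distributed as
$2\xi_x^{-\infty}-1$, $0\leq x<b$. So the first two bounds follow from Lemma
\ref{moments}. Since $\mu_{-j}$ and $\Pi_{-j+1,0}$ are independent, Lemma \ref{tail}
gives
\[
P(u_0>y)\leq\sum_{j\geq0}P\Big(\mu_{-j}^2\,\Pi_{-j+1,0}>\frac{y}{4(j+1)^2}\Big)
\leq Cy^{-s/2}\sum_{j\geq0}(j+1)^s\theta^j\leq Cy^{-s/2}.
\]
As $s/q<1$, integrating this tail yields $E_P[u_0^{q/2}\wedge r]\leq Cr^{1-s/q}$ for
$r>0$. With $r=(y/2)^q$, Markov's inequality now gives
\[
P(S_{a,b}\geq y)=P\Big(\sum_{a\leq x<b}(u_x^{q/2}\wedge r)\geq r\Big)
\leq C(b-a)r^{-s/q}. \qedhere
\]
\end{proof}

The last estimate is the standard bound on backtracking (compare
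\cite[Lemma 3.3]{GS}). Let
\[
\Delta_n:=\sup\{x-X_t:\ 0\leq x\leq n^2,\ t\geq T_x\}.
\]

\begin{lem}\label{backtrack}
There is a constant $C_0$ such that $\P(\Delta_n>C_0\log n)\ra0$ as $n\ra\infty$.
\end{lem}
\begin{proof}
By \eqref{exit}, for $k\geq1$,
\[
P_\w(T_{-k}<\infty)\leq1\wedge\sum_{j\geq0}\Pi_{-k+1,j}\leq\sum_{j\geq0}\Pi_{-k+1,j}^{s/2}.
\]
Taking expectations and using a union bound over $x$, we get
$\P(\Delta_n\geq k)\leq(n^2+1)\theta^k/(1-\theta)$. Any $C_0$ with
$\theta^{C_0}<e^{-2}$ will do.
\end{proof}

\section{Existence of a Dominant Trap}\label{trap}

In this section we show that, with probability bounded away from zero, the crossing
of a long interval is governed by one geometric random variable.

\begin{defn}\label{good}
Let $\e\in(0,\frac12)$ and $M\geq1$. For $0\leq a<z<b$ write
\[
U:=U_z^b,\qquad R:=R_{z,b-1},\qquad D:=D[a,z,b],\qquad \beta:=E_\w D=2\mu_{z-1}^aR,
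\]
so that $T[a,b]=T[a,z]+D+T[z,b]$. We call $[a,b]$ \emph{$(\e,M)$-good} if for some $z$
with $a<z\leq a+\e(b-a)$ we have $R\geq1/\e$, $\ 1\leq\beta/(b-a)^{1/s}\leq M$, and
\begin{equation}\label{dominant}
\|T[a,z]\|+\|D-\beta U/R\|+\|T[z,b]\|\leq\e\beta .
\end{equation}
The smallest such $z$ is the \emph{trap} of $[a,b]$, and $\beta$ is its \emph{size}.
\end{defn}

Whether $[a,b]$ is good depends only on $\w_{a+1},\dots,\w_{b-1}$, and the probability
that it is good depends only on $b-a$.

\begin{prop}\label{onetrap}
For every $\e\in(0,\frac12)$ there are $M\geq1$ and $p>0$ such that, for all large $n$,
\[
P\big([0,n]\text{ is $(\e,M)$-good}\big)\geq p .
\]
\end{prop}
\begin{proof}
Let $h:=n^{1/s}$, and with $L$ from Lemma \ref{tail} let
\[
z:=\inf\{x\geq1:\ h\leq\mu_{x-1}\leq Lh\}.
\]
The event $\{z=x\}$ is determined by the sites to the left of $x$.

\emph{Step 1: $z$ comes early.} Let $N$ be the number of $x\in[1,\e n]$ with
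$h\leq\mu_{x-1}\leq Lh$. By Lemma \ref{tail}, $E_PN\geq c\e$ for large $n$. On the
other hand, \eqref{murec} with $a=x$ shows that for $j\geq1$,
\[
P(\mu_{x-1+j}\geq h\mid z=x)\leq P(\mu_0\geq h/2)+P\big(\Pi_{1,j}\geq1/(2L)\big)
\leq C/n+C\theta^j .
\]
Summing over $j\leq n$ gives $E_PN\leq C\,P(z\leq\e n)$. Hence there is a
$p_1=p_1(\e)\in(0,1)$ with $P(z\leq\e n)\geq p_1$ for all large $n$.

\emph{Step 2: a favorable event.} By Lemma \ref{background} we can fix $B\geq1$ such
that $P(S_{0,n}>Bh)\leq p_1/2$ for all $n$. Let $\ell:=\lceil(4B/\e)^2\rceil$, and
consider the conditions
\begin{enumerate}
\item[(i)] $z\leq\e n$ and $S_{0,z}\leq Bh$;
\item[(ii)] $\rho_z,\dots,\rho_{z+\ell-1}\geq1$;
\item[(iii)] $\|T[z+\ell,n]\|\leq Bh$.
\end{enumerate}
Condition (i) has probability at least $p_1/2$. Given $z=x\leq\e n$, the three
conditions involve disjoint sets of sites, and (iii) has probability at least $1/2$
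because $\|T[x+\ell,n]\|\leq S_{0,n}$. So they hold together with probability at least
$2p:=p_1P(\rho\geq1)^\ell/4$. We add the condition
\begin{enumerate}
\item[(iv)] $R_z+\dots+R_{z+\ell}\leq M'$ and $\mu_{-1}R_0\leq h/2$.
\end{enumerate}
Given $z=x$, the sum in (iv) has the law of $R_0+\dots+R_\ell$. We can therefore fix
$M'\geq1$ so that, for large $n$, the event that $z\leq\e n$ and (iv) fails has
probability at most $p$. Then (i)--(iv) all hold with probability at least $p$.

\emph{Step 3: on this event $[0,n]$ is good.} We use the notation of Definition
\ref{good} with $a=0$ and $b=n$. By (ii) and (iv), $1/\e\leq\ell\leq R\leq M'$. By
\eqref{murec} and (iv), $h/2\leq\mu_{z-1}^0\leq Lh$. Thus
\[
Rh\leq\beta\leq Mh,\qquad\text{where }M:=2LM' .
\]
We now bound the three terms in \eqref{dominant}. First, $\|T[0,z]\|\leq Bh$ by (i).
Next, by \eqref{compound}, Lemma \ref{moments}, and (i),
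\[
\|D-\beta U/R\|_2^2=4R\Var_\w\xi_{z-1}^0\leq4Ru_{z-1}\leq R\,S_{0,z}^2\leq RB^2h^2 .
\]
Finally, by \eqref{TU}, (iii), and (iv), for large $n$,
\[
\|T[z,n]\|\leq\|T[z+\ell,n]\|+\ell+2\sum_{x=z+1}^{z+\ell}\|U_x^n\|_2
\leq Bh+5\ell+4M'\leq2Bh .
\]
The sum of the three terms is at most
$4B\sqrt R\,h\leq4B\beta/\sqrt R\leq4B\beta/\sqrt\ell\leq\e\beta$.
\end{proof}

We next place several good intervals side by side and pass to an almost sure
statement. Given integers $K,\lambda\geq1$ and a large $n$, let
\[
w:=\lfloor(\lambda n-\sqrt n)/K\rfloor,\qquad h:=w^{1/s},\qquad
a_j:=\lambda n-(K-j)w\quad(0\leq j\leq K).
\]
Thus $\sqrt n\leq a_0<\sqrt n+K$ and $a_K=\lambda n$.

\begin{cor}\label{often}
Fix $\e$, $K$, and $\lambda$, and let $M=M(\e)$ be as in Proposition \ref{onetrap}. For
$P$-a.e.\ $\w$ there are infinitely many $k$ such that the following hold with $n=n_k$.
\begin{enumerate}
\item[(a)] Each of the intervals $[a_{j-1},a_j]$, $1\leq j\leq K$, is $(\e,M)$-good.
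\item[(b)] $\big\|T_{\lambda n}-\sum_{j=1}^KT[a_{j-1},a_j]\big\|\leq\e h$.
\item[(c)] $P_\w(\Delta_n>C_0\log n)\leq\e$.
\item[(d)] If $s>1$, then
$P_\w\big(\max_{|i|\leq H}|T_{n+i}-T_n-i/v_P|>\e h\big)\leq\e$, where
$H:=\lfloor MKh/\e\rfloor$.
\end{enumerate}
\end{cor}
\begin{proof}
We first check that the $P$-probability of each of (b), (c), and (d) tends to $1$ as
$n\ra\infty$. The variable in (b) equals
$T_{a_0}+\sum_{j=1}^KD[-\infty,a_{j-1},a_j]$. By Lemma \ref{background},
$\|T_{a_0}\|/h\ra0$ in probability. By \eqref{compound} and Lemma \ref{moments},
\[
\|D[-\infty,a,b]\|_2\leq4\sqrt{u_{a-1}}\,(1+R_a),
\]
and the right side is a.s.\ finite with a law that does not depend on $a$. This
settles (b). For (c), use Lemma \ref{backtrack} and Markov's inequality. In (d) we have
$H=o(n)$, because $s>1$. The sequence $(T_{n-H+i}-T_{n-H})_{i\geq0}$ has the same
annealed law as $(T_i)_{i\geq0}$, and $\max_{0\leq i\leq2H}|T_i-i/v_P|=o(h)$,
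$\P$-a.s., by \eqref{LLN}. So the event in (d) has annealed probability tending to
$0$, and Markov's inequality applies again.

By the Borel--Cantelli lemma, after passing to a deterministic subsequence of $n_k$ we
may assume that, $P$-a.s., (b)--(d) hold for all large $k$. By independence, (a) has
probability at least $p^K$ for large $n$. By Fatou's lemma, it holds for infinitely
many $k$ with probability at least $p^K$. This is a tail event, since (a) involves
only sites to the right of $\sqrt n$. By Kolmogorov's zero-one law its probability
is $1$.
\end{proof}

\section{Quenched Limits Along Random Subsequences}\label{proofs}

In both proofs we apply Corollary \ref{often} for each $m\geq2$, with $\e=m^{-2}$ and
with deterministic $K$ and $\lambda$ that may depend on $m$. For $P$-a.e.\ $\w$ we can
then choose $k_2<k_3<\cdots$ such that $n=n_{k_m}$ satisfies (a)--(d) and is so large
that $MK\lambda/\e\leq\log n$. We fix such an $\w$ and drop the index $m$. All limits
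are taken as $m\ra\infty$ and under $P_\w$. The sizes of the traps lie in $[h,Mh]$, and
by the choice of $n$,
\begin{equation}\label{scale}
h=n^{1/s+o(1)},\qquad MKh=n^{1/s+o(1)} .
\end{equation}

\subsection{The Zero Speed Regime}

\begin{proof}[\textbf{Proof of Theorem \ref{zerospeed}}]
Take $K=1$ and $\lambda=m$, so that $b:=a_1=mn\leq n^2$. Let $z$ be the trap of
$[a_0,b]$, with $\beta,D,U,R$ as in Definition \ref{good}. Then
$\sqrt n<z\leq\sqrt n+1+n/m$. Since $s<1$, our seminorm is the $L^2$ norm, and
\eqref{dominant} and (b) give
\[
\|T_z\|_2\leq\|T_b-D\|_2\leq2\e\beta,\qquad\|D/\beta-U/R\|_2\leq\e .
\]
As $R\geq1/\e\ra\infty$, the laws of $D/\beta$ and $T_b/\beta$ both converge to $\Psi$.

The last of the excursions counted by $D$ ends at $z$ at a time between $D$ and $T_b$.
So if $T_z\leq t<D$, then $t$ lies between two visits to $z$ that precede $T_b$. It
follows that
\begin{equation}\label{dichotomy}
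T_z\leq t<D\ \Longrightarrow\ |X_t-z|\leq\Delta_n,\qquad\qquad
T_b\leq t\ \Longrightarrow\ X_t\geq b-\Delta_n .
\end{equation}
By (c), $\Delta_n\leq C_0\log n$ with probability tending to $1$.

Set $z_m:=z$, $t_m:=\lfloor\beta/m\rfloor$, and $t_m':=\lfloor\beta\log2\rfloor$. By
\eqref{scale}, both times equal $n^{1/s+o(1)}$. We have $P_\w(T_z>t_m)\leq2\e m\ra0$
and $P_\w(D\leq t_m)\ra0$. Since $t_m\geq n$ for large $m$, \eqref{dichotomy} proves
\eqref{local}.

For $t=t_m'$, the two hypotheses in \eqref{dichotomy} are disjoint events, and the
probability of each tends to $1/2$. Outside an event of vanishing probability, the
first gives $0<X_t/n\leq1/m+o(1)$ and the second gives $X_t/n\geq m-o(1)$. This proves
\eqref{nonlocal}.
\end{proof}

\subsection{Gaussian and Exponential Limits}

\begin{proof}[\textbf{Proof of Theorem \ref{ballistic}}]
Take $\lambda=1$. Let $K=1$ if $F=\Psi(\cdot+1)$, and $K=\lceil(mM)^2\rceil$ if
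$F=\Phi$. Let $\beta_j$ be the size of the trap of $[a_{j-1},a_j]$, and let $V_j$ be
the corresponding ratio $U/R$. Put
\[
\sigma^2:=\sum_{j=1}^K\beta_j^2,\qquad Z:=\frac1\sigma\sum_{j=1}^K\beta_j(V_j-1),
\]
so that $\sqrt K\,h\leq\sigma\leq M\sqrt K\,h$. The pairs $(T[a_{j-1},a_j],V_j)$ are
independent under $P_\w$. Hence $E_\w Z=0$, and $1\leq\Var_\w Z\leq1+\e$ by
\eqref{geom}. By \eqref{dominant}, the variance of $T[a_{j-1},a_j]-\beta_jV_j$ is at
most $\e^2\beta_j^2$. Adding these variances and using (b), we get
\[
\|T_n-E_\w T_n-\sigma Z\|_2\leq\e\sigma+\e h\leq2\e\sigma .
\]
In particular $\sqrt{v_m}\sim\sigma$, and \eqref{Tlim} will follow once the law of $Z$
is shown to converge to $F$. If $K=1$, then $Z=U/R-1$ with $R\ra\infty$, and the limit
is $\Psi(\cdot+1)$. In the other case, by \eqref{geom},
\[
\frac1{\sigma^3}\sum_{j=1}^K\beta_j^3\,E_\w|V_j-1|^3\leq\frac{14\max_j\beta_j}{\sigma}
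\leq\frac{14M}{\sqrt K}\leq\frac{14}m ,
\]
and the limit is $\Phi$ by Lyapunov's central limit theorem. This proves \eqref{Tlim}
for every $s\in(0,2)$.

Now let $s\in(1,2)$ and $X_t^*:=\max_{r\leq t}X_r$. Fix $x\in\R$ and put
$i:=\lceil xv_P\sqrt{v_m}\,\rceil$. Since $\sqrt{v_m}\sim\sigma\leq MKh$, we have
$|i|\leq H$ for large $m$. By (d), $(T_{n+i}-T_n)/\sqrt{v_m}\ra x$ in probability. As
$F$ is continuous, \eqref{Tlim} then gives
\[
P_\w\left(\frac{X_{t_m}^*-n}{v_P\sqrt{v_m}}<x\right)=P_\w(T_{n+i}>t_m)
\longrightarrow1-F(-x).
\]
By \eqref{scale}, $\sqrt{v_m}=n^{1/s+o(1)}$, so $X_{t_m}^*\leq n^2$ with probability
tending to $1$. On that event $0\leq X_{t_m}^*-X_{t_m}\leq\Delta_n$, and
$\Delta_n/\sqrt{v_m}\ra0$ in probability by (c). We may therefore replace $X_{t_m}^*$
by $X_{t_m}$, which proves \eqref{Xlim}.
\end{proof}

\end{document}
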